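\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dega}{\operatorname{\widehat{deg}}}
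\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Jets of theta functions and exceptional primes]
{Jets of theta functions and exceptional primes of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the mod $p$ Galois representation of an elliptic curve over
$\Q$ without complex multiplication is surjective as soon as $p$ exceeds
both $37$ and the logarithmic height of the $j$-invariant. We also show
that two isogenous curves without complex multiplication over a number
field of degree $d$ are linked by an isogeny of degree at most
$121\,d^2(h+\log d+4.1)^2$, where $h$ is the Faltings height of either
curve. Both results follow from a lower bound for the height of an abelian
surface with a short period.
\end{abstract}

\maketitle

\section{Introduction}

Consider an elliptic curve $E$ over $\Q$ without complex multiplication,
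and for a prime $p$ let
\[
\rho_{E,p}:\Gal(\bar\Q/\Q)\longrightarrow \GL_2(\F_p)
\]
be the representation on its $p$-torsion. Serre proved that $\rho_{E,p}$ is
surjective for all but finitely many $p$, and he asked whether this is
always so for $p>37$, see \cite{Se1}, \cite{Se2}. By the work of Serre,
Mazur \cite{Ma}, and Bilu, Parent and Rebolledo \cite{BPR}, a
non-surjective $\rho_{E,p}$ with $p>37$ has its image in the normalizer of a
non-split Cartan subgroup. This last case has not been excluded.

What is known is that the exceptional primes are bounded in terms of the
stable Faltings height $h(E)$. Masser and W\"ustholz deduced this in
\cite{MW2} from isogeny estimates. Their estimate for elliptic curves
\cite{MW1} was improved by Pellarin \cite{Pe} and by Gaudron and R\'emond
\cite{GR}. According to \cite[Th\'eor\`eme 1.4]{GR}, two isogenous elliptic
curves $E$ and $E'$ over a number field of degree $d$ are linked by an
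isogeny of degree at most
\begin{equation}\label{eq:GR}
10^7\,d^2\bigl(\max(h(E),985)+4\log d\bigr)^2 ,
\end{equation}
with better constants when there is complex multiplication or a real place.
Le Fourn \cite{LF} extended this bound to Cartan subgroups, and his result
was refined by Furio and Lombardo \cite{FL}. The resulting bounds for an
exceptional prime are linear in $h(E)$, with a factor in the thousands. The
size of such constants matters in applications, since it determines how
many primes have to be treated by machine, see for instance \cite{BPR}.

We do not answer Serre's question, and the exponents in our bounds are
those of \cite{GR} and \cite{LF}. What we show is that the large constants
can be removed.

\begin{theorem}\label{thm:serre}
Let $E$ be an elliptic curve over $\Q$ without complex multiplication, and
write $j(E)=a/b$ in lowest terms. If $p>37$ is a prime for which
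$\rho_{E,p}$ is not surjective, then
\[
p<\log\max(|a|,|b|).
\]
\end{theorem}

To state the result for a general number field $K$, we put
\[
D=\begin{cases} [K:\Q], &\text{if $K$ is totally real,}\\
\tfrac12[K:\Q], &\text{otherwise.}\end{cases}
\]
The normalization of the height is recalled in Section \ref{sect:2}.

\begin{theorem}\label{thm:level}
Let $E$ be an elliptic curve over $K$ without complex multiplication over
$\bar K$, and let $n$ and $M$ be coprime positive integers. Assume that $E$
has a Galois stable cyclic subgroup of order $n$, and that $E[M]$ has a
Galois equivariant endomorphism which is not a scalar on $E[p]$ for any
prime $p\mid M$. Then $N=nM^2$ satisfies
\[
\sqrt N\le D\bigl(10\,h(E)+3\log N+21\bigr).
\]
\end{theorem}

The condition on $M$ holds when the Galois image modulo $M$ lies in a
Cartan subgroup. For $M=1$ we obtain the following counterpart of
\eqref{eq:GR}.

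\begin{corollary}\label{cor:isog}
Let $E$ and $E'$ be elliptic curves without complex multiplication over a
number field of degree $d$. If they are isogenous over $\bar\Q$, then there
is an isogeny between them of degree at most
\[
121\,d^2\bigl(h(E)+\log d+4.1\bigr)^2 .
\]
\end{corollary}

Let us indicate how these results are proved. As in \cite{MW2}, \cite{GR}
and \cite{LF}, the level structure gives rise to a quotient $B$ of
$E\times E$ by a subgroup of order $N$, and the polarization of $B$ is
adapted to a distinguished period. We let the polarization vary in the whole
real ample cone. When it is scaled to have volume one, the squared length
of the period can be made equal to $2/\sqrt N$.

We then apply Bost's slope method \cite{Bo}, but we do not fix a truncation
order or any other auxiliary parameter. Instead we form the determinant of
the leading Taylor terms at the origin of \emph{all} sections of a high
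power of the polarization. This is the point of view of filtered linear
series, see \cite{BC}. At the finite places we only use that the determinant
is integral. Its shape is governed by the Seshadri constant of $B$. By a
result of Bauer and Szemberg \cite{BS}, this constant is close to its
largest possible value unless $B$ contains an elliptic curve of small
degree. Hence at least $7/8$ of the determinant consists of complete spaces
of jets, whose arithmetic degree is known exactly. Finally, the short period
makes the determinant very small at one Archimedean place.

Section \ref{sect:2} contains the facts on heights that we need. The orders
of vanishing of theta functions are counted in Section \ref{sect:3}, and
their Taylor coefficients are estimated in Section \ref{sect:4}. In Section
\ref{sect:5} we combine these results to an inequality for the height of
$B$ (Theorem \ref{thm:main}). The theorems stated above are derived from it
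in Section \ref{sect:6}.

\section{Faltings heights and theta functions}\label{sect:2}

Arithmetic degrees $\dega$ are divided by the degree of the base field over
$\Q$, so that they do not change under field extensions. Let $A$ be a
semistable abelian variety of dimension $g$ over a number field $K$. We
write $\Omega_A$ for the cotangent module of its N\'eron model along the zero
section, and put $\omega_A=\det\Omega_A$. If $A_\sigma=\C^g/\Lambda$ for an
embedding $\sigma:K\to\C$, we let $\|dz_1\wedge\dots\wedge dz_g\|_\sigma^2$
be the Euclidean covolume of $\Lambda$. The stable Faltings height is
$h(A)=\dega\,\omega_A$.

Let $A\to A'$ be an isogeny of degree $N$. It extends to the identity
components of the N\'eron models. If $\calG$ is the kernel of the extension
and $\Omega_\calG$ is its cotangent module at the origin, then
\cite[Lemma 5]{Fa} states that
\begin{equation}\label{eq:faltings}
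h(A')=h(A)+\frac12\log N-\frac{\log\#\Omega_\calG}{[K:\Q]}.
\end{equation}
Moreover, we have
\begin{equation}\label{eq:isog}
|h(A')-h(A)|\le\tfrac12\log N .
\end{equation}

For an elliptic curve $E$ with $E_\sigma=\C/\Lambda$, let $Y_\sigma(E)$ be
the covolume of $\Lambda$ divided by the minimum of $|\lambda|^2$ on
$\Lambda\setminus\{0\}$. This is the imaginary part of the corresponding
point $\tau_\sigma$ of the standard fundamental domain.

\begin{lemma}\label{lem:ell}
For an elliptic curve $E$ over $K$ we have
\[
h(E)=h_0+\frac{1}{[K:\Q]}\sum_\sigma\Bigl(\frac{\pi}{6}Y_\sigma(E)
-\frac12\log Y_\sigma(E)-\log 2\pi+\theta_\sigma\Bigr),
\]
where $|\theta_\sigma|\le 0.0088$ and $h_0\ge 0$, and where $h_0=0$ if $j(E)$
is an algebraic integer. In particular,
\begin{equation}\label{eq:lower}
h(E)\ge -1.33
\qquad\text{and}\qquad
h(E)\ge -1.69+\frac{0.27}{[K:\Q]}\sum_\sigma Y_\sigma(E).
\end{equation}
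\end{lemma}

\begin{proof}
We may assume that $E$ is semistable. The formula is then
\cite[Proposition 1.1]{Si}. Here $12[K:\Q]h_0$ is the logarithm of the norm
of the minimal discriminant, and $\theta_\sigma=-2\sum_{k\ge1}\log|1-q^k|$
with $q=e^{2\pi i\tau_\sigma}$. The bound for $\theta_\sigma$ follows from
$|q|\le e^{-\pi\sqrt3}$. For $c>0$ the minimum of $cY-\frac12\log Y$ is
$\frac12(1+\log 2c)$. Taking $c=\pi/6$ and $c=\pi/6-0.27$, we get
\eqref{eq:lower}.
\end{proof}

Let $L$ be an ample line bundle on an abelian surface $B$, and put
$\chi(L)=\dim H^0(B,L)=L^2/2$. Over $\C$, write $B=\C^2/\Lambda$, let $H_L$
be the Riemann form of $L$, and abbreviate $H_L(z,z)$ by $H_L(z)$. The
covolume of $\Lambda$ with respect to $H_L$ is $\chi(L)$. The sections of
$L$ are the entire functions $f$ with
\begin{equation}\label{eq:theta}
f(z+\lambda)=\zeta_\lambda
\exp\Bigl(\pi H_L(z,\lambda)+\frac\pi2H_L(\lambda)\Bigr)f(z),
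\qquad \lambda\in\Lambda,
\end{equation}
for certain $\zeta_\lambda$ of absolute value one. The canonical metric on
$L$ is given by $|f(z)|e^{-\pi H_L(z)/2}$. We use the following result of
Moret-Bailly and Bost, see \cite{MB} and \cite[Section 4]{Bo}.

\begin{theorem}\label{thm:MB}
Let $L$ be a symmetric ample line bundle on an abelian surface $B$ over a
number field. Over a suitable finite extension $K'$, the surface $B$ is
semistable, and there are an open subgroup scheme $\calB$ of its N\'eron
model and an extension $\calL$ of $L$ to $\calB$, trivialized along the zero
section, with the following property. The module $\calH=H^0(\calB,\calL)$ is
projective of rank $\chi(L)$ over $\calO_{K'}$, and
\[
\frac{\dega\,\calH}{\chi(L)}=-\frac12h(B)+\frac14\log\chi(L)+c_0
\]
with an absolute constant $c_0$. Here $\calH$ carries the $L^2$-norms for
the Haar measures of mass one and the canonical metrics, normalized so that
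the trivialization is an isometry.
\end{theorem}

\section{Jets on abelian surfaces}\label{sect:3}

In this section $B$ is an abelian surface over an algebraically closed field
of characteristic zero, $L$ is an ample line bundle on $B$, and
$\chi=\chi(L)$. From now on we put
\[
\eps=\sqrt7/2=1.3228\ldots
\]
We assume that
\begin{equation}\label{eq:hyp}
L\cdot F\ge\eps\sqrt\chi\quad\text{for every elliptic curve $F\subset B$.}
\end{equation}
The first lemma is due to Bauer and Szemberg \cite{BS}. Its proof is short,
so we include it.

\begin{lemma}\label{lem:sesh}
Every effective divisor $Z$ on $B$ satisfies
$L\cdot Z\ge\eps\sqrt\chi\,\mult_0Z$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is an irreducible curve with $\mu=\mult_0Z\ge1$. If
its geometric genus is at most one, then $Z$ is a smooth elliptic curve, and
\eqref{eq:hyp} applies. Otherwise the adjunction formula gives
$Z^2\ge\mu^2-\mu+2\ge\frac78\mu^2$. By the Hodge index theorem,
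$(L\cdot Z)^2\ge 2\chi Z^2\ge\frac74\chi\mu^2$.
\end{proof}

For a positive integer $l$ we put $m=l\sqrt\chi$, so that
$\dim H^0(B,L^l)=m^2$. We filter this space by the order of vanishing at the
origin, and we write $r_k$ for the dimension of the $k$-th graded piece.
Taking leading terms, we see that $r_k\le k+1$.

\begin{proposition}\label{prop:count}
We have $r_k=0$ for $k>2m/\eps$. As $l\to\infty$, there are integers
$k_0=(\eps+o(1))m$ such that $r_k=k+1$ for $k\le k_0$, and
\[
\sum_{k>k_0}kr_k\le\Bigl(\frac{1}{\sqrt{28}}+o(1)\Bigr)m^3,
\qquad
\sum_{k}\sum_{a=0}^{r_k-1}a^2\ge\Bigl(\frac{35}{128}+o(1)\Bigr)m^4 .
\]
\end{proposition}

\begin{proof}
The divisor of a section of $L^l$ has intersection number $2\chi l$ with
$L$, so the first assertion follows from Lemma \ref{lem:sesh}. The lemma
also says that the Seshadri constant of $L$ at the origin is at least
$\eps\sqrt\chi$. By Demailly's theorem \cite[Theorem 5.1.17]{La}, this
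constant is the limit of $s(l)/l$, where $s(l)$ is the largest order of jets
at the origin generated by $H^0(B,L^l)$. This gives $k_0$.

Since $\sum_k r_k=m^2$, we have
\[
\sum_{k>k_0}r_k=\Bigl(1-\frac{\eps^2}{2}+o(1)\Bigr)m^2
=\Bigl(\frac18+o(1)\Bigr)m^2 .
\]
Multiplying by $2m/\eps$, we obtain the first inequality. The last sum has
at most $(2/\eps-\eps+o(1))m=(1/\sqrt{28}+o(1))m$ non-zero terms. Hence
H\"older's inequality implies that
\[
\sum_kr_k^3\ge\Bigl(\frac{\eps^4}{4}+\frac{28}{8^3}+o(1)\Bigr)m^4
=\Bigl(\frac{105}{128}+o(1)\Bigr)m^4 .
\]
Dividing by $3$, we obtain the second inequality.
\end{proof}

\section{Taylor coefficients of theta functions}\label{sect:4}

Let $m$ and $y$ be positive real numbers, and let $(s,t)$ be the standard
coordinates on $\C^2$. We put $w(0)=1$ and $w(a)=(\pi em/a)^{a/2}$ for
$a>0$. The second part of the next lemma is an instance of the classical
Schwarz lemma for periodic functions.

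\begin{lemma}\label{lem:taylor}
Let $f=\sum c_{a,b}s^at^b$ be an entire function which vanishes to order at
least $k$ at the origin and satisfies
$|f(s,t)|\le\exp\bigl(\frac{\pi m}{2}(|s|^2+|t|^2)\bigr)$. Let $a+b=k$.
\begin{enumerate}
\item[(i)] We have $|c_{a,b}|\le w(a)w(b)$.
\item[(ii)] Put $\rho=y^{-1/2}$, and assume that
$f(s+\rho,t)=\zeta\exp\bigl(\pi m\rho s+\frac{\pi m}{2}\rho^2\bigr)f(s,t)$
with $|\zeta|=1$. Then
\[
|c_{a,b}|\le w(a)w(b)\exp\Bigl(1.4\,a-0.71\,\frac{ya^2}{m}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Cauchy's inequality for the radii $|s|^2=a/\pi m$ and
$|t|^2=b/\pi m$.

For (ii) we put $x=ya/m$. If $x\le1.9$, the assertion follows from (i). So
we assume that $x>1.9$. Let $g(s)$ be the coefficient of $t^b$ in
$e^{-\pi ms^2/2}f(s,t)$. Then
\[
g(s+\rho)=\zeta g(s),\qquad g(s)=c_{a,b}s^a+O(s^{a+1}),\qquad
|g(s)|\le w(b)\,e^{\pi m(\Im s)^2}.
\]
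Therefore $g(s)/\sin(\pi s/\rho)^a$ is entire, and its absolute value has
period $\rho$. We apply the maximum principle on the strip
$|\Im s|\le a\sqrt y/2m$ and find that
\[
|c_{a,b}|\le w(b)\,(\pi\sqrt y)^a\,
\frac{e^{\pi ax/4}}{\sinh(\pi x/2)^a}.
\]
Since $\sinh v\ge ve^v/(1+2v)$ for $v>0$, it follows that
$|c_{a,b}|\le w(a)w(b)e^{a\varphi(x)}$, where
\[
\varphi(x)=\log\frac{2(1+\pi x)}{\sqrt{\pi ex}}-\frac{\pi x}{4}
\le\log\bigl(2\sqrt{\pi/e}\bigr)+\frac{1}{\pi x}
+\Bigl(\frac12\log x-0.075\,x\Bigr)-0.71\,x .
\]
The first three summands on the right are at most $0.77$, $0.17$ and $0.45$,
respectively. Hence $\varphi(x)\le1.4-0.71x$, as claimed.
\end{proof}

\section{Heights of quotients of $E\times E$}\label{sect:5}

Let $E$ be an elliptic curve over $K$ without complex multiplication. Let
$G\subset E\times E$ be a Galois stable finite subgroup of order $N$, and
put $B=(E\times E)/G$. Every elliptic curve $F\subset B$ through the origin
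is the image of $F_0=\{(v_1x,v_2x);\;x\in E\}$ for a primitive vector
$v\in\Z^2$. In particular, $B/F$ is defined over $K$, and there is an
isogeny
\begin{equation}\label{eq:quot}
E\cong(E\times E)/F_0\longrightarrow B/F
\end{equation}
whose kernel is the image of $G$.

At every complex embedding we uniformize $E$ as $\C/\Lambda$ with $\Lambda$
of covolume one. Then $B$ becomes $\C^2/\Lambda_B$, where $\Lambda_B$
contains $\Lambda\times\Lambda$ with index $N$. We denote the coordinates on
$\C^2$ by $z_1,z_2$. We fix one embedding $\sigma$ of $K$, which we choose
non-real if possible. So the set $\{\sigma,\bar\sigma\}$ makes up the
proportion $1/D$ of all embeddings.

\begin{theorem}\label{thm:main}
Assume that $N\ge13$ and that the following conditions hold.
\begin{enumerate}
\item[(i)] The surface $B_\sigma$ has a period
$\lambda=(\lambda_1,\lambda_2)$ with $|\Im(\bar\lambda_1\lambda_2)|=1/N$.
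\item[(ii)] We have $Y_\sigma(B/F)\le\frac34\sqrt N$ for every elliptic
curve $F\subset B$.
\end{enumerate}
Then
\[
\sqrt N\le D\bigl(4\,h(B)+2\,h(E)+\log N+21\bigr).
\]
\end{theorem}

The proof occupies the remainder of this section.

\subsection{The polarization}
A positive definite real symmetric matrix $Q=(Q_{ij})$ of determinant $N$
defines a Hermitian form $H(z)=\sum Q_{ij}z_i\bar z_j$ on $\C^2$. We use the
same form at all embeddings. With respect to $H$, the lattices $\Lambda_B$
have covolume one. For an elliptic curve $F\subset B$ we write $\delta_Q(F)$
for the covolume of the period lattice of $F_\sigma$ with respect to $H$.

The forms $|z_1|^2$, $|z_2|^2$ and $|z_1+z_2|^2$ are, at every embedding,
the Riemann forms of three fixed symmetric line bundles on $E\times E$.
Consequently, if $Q$ is a real multiple of a rational matrix, there is a
symmetric ample line bundle $L$ on $B$ whose Riemann form is
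$\sqrt{\chi(L)}\,H$ at every embedding. In this case we call $Q$
\emph{rational up to scaling}. Note that
$L\cdot F=\sqrt{\chi(L)}\,\delta_Q(F)$.

\begin{lemma}\label{lem:pol}
There are matrices $Q$ of determinant $N$, rational up to scaling, such that
$\delta_Q(F)\ge\eps$ for all $F$ and such that $y=1/H(\lambda)$ is
arbitrarily close to $\sqrt N/2$.
\end{lemma}

\begin{proof}
Let $Q_0$ be the form on $\R^2$ for which $\Re\lambda$ and $\Im\lambda$ are
orthogonal and have squared length $1/\sqrt N$. Condition (i) shows that
$\det Q_0=N$. For the associated Hermitian form, $\lambda$ has squared
length $2/\sqrt N$, and its orthogonal projection to any complex line
spanned by a real vector has squared length $1/\sqrt N$.

The tangent space of $(B/F)_\sigma$ can be identified with the orthogonal
complement of that of $F_\sigma$, which is such a line. The period lattice
of $(B/F)_\sigma$ has covolume $1/\delta_{Q_0}(F)$ and contains the
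projection of $\lambda$. Hence $Y_\sigma(B/F)\ge\sqrt N/\delta_{Q_0}(F)$,
and condition (ii) gives $\delta_{Q_0}(F)\ge4/3$. Since $\eps<4/3$, every
$Q$ sufficiently close to $Q_0$ satisfies $Q\ge\frac34\eps\,Q_0$, and
therefore $\delta_Q(F)\ge\eps$ for all $F$. The matrices which are rational
up to scaling are dense among those of determinant $N$.
\end{proof}

We fix such a matrix $Q$ and a corresponding line bundle $L$, which then
satisfies \eqref{eq:hyp}. After applying an element of $\GL_2(\Z)$ to
$E\times E$, we may assume that $Q$ is reduced, that is,
$|2Q_{12}|\le Q_{11}\le Q_{22}$.

\begin{lemma}\label{lem:disc}
We have $H(z)\le N$ for $|z_1|,|z_2|\le1$.
\end{lemma}

\begin{proof}
Put $u=Q_{11}$. If $F$ is the image of $E\times0$, then
$\eps\le\delta_Q(F)\le u$. Since $Q$ is reduced, we have $u\le\sqrt{4N/3}$
and $Q_{22}\le N/u+u/4$. So $H(z)\le N/u+9u/4$. This is a convex function of
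$u$, and for $N\ge13$ it is at most $N$ at both ends of the interval
$[\eps,\sqrt{4N/3}]$.
\end{proof}

\subsection{The determinant}
We apply Theorem \ref{thm:MB} to $L^l$, where $l$ tends to infinity, and we
use the notation $m$, $r_k$, $k_0$ of Section \ref{sect:3}. The implied
constants below may depend on $B$ and $L$, but not on $l$ or on the field
$K'$. We obtain a Hermitian $\calO_{K'}$-module $\calH$ of rank $m^2$ with
\begin{equation}\label{eq:degH}
\dega\,\calH=O(m^2\log m).
\end{equation}

We filter $\calH$ by the order of vanishing at the origin of the generic
fiber. Since $\calB$ is smooth, taking leading terms gives injective maps
\[
\gr_k\calH\longrightarrow\Sym^k\Omega_B\longrightarrow
\Sym^k(\omega_E\oplus\omega_E)=\bigoplus_{i+j=k}\omega_E^{\otimes k}.
\]
The second map is induced by the isogeny $E\times E\to B$, and the summands
on the right correspond to the monomials $z_1^iz_2^j$.

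For $k\le k_0$ the first two modules have the same rank, and we take the
determinant of the first map. Its target is $\omega_B^{\otimes k(k+1)/2}$.
For $k>k_0$ we choose $r_k$ of the monomials $z_1^iz_2^j$ such that the
projection to the corresponding summands is still injective on $\gr_k\calH$,
and we take the determinant of this projection. The tensor product of all
these determinants is a non-zero homomorphism of $\calO_{K'}$-modules
\[
\Phi:\det\calH\longrightarrow
\omega_B^{\otimes T_1}\otimes\omega_E^{\otimes T_2}.
\]
By Proposition \ref{prop:count}, the exponents satisfy
\begin{equation}\label{eq:T}
T_1=\sum_{k\le k_0}\frac{k(k+1)}{2}=\Bigl(\frac{\eps^3}{6}+o(1)\Bigr)m^3,
\qquad
T_2=\sum_{k>k_0}kr_k\le\Bigl(\frac{1}{\sqrt{28}}+o(1)\Bigr)m^3 .
\end{equation}
The product formula gives
\begin{equation}\label{eq:product}
\dega\,\calH\le T_1h(B)+T_2h(E)
+\frac{1}{[K':\Q]}\sum_{\nu:K'\to\C}\log\|\Phi\|_\nu .
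\end{equation}

\subsection{The Archimedean places}
We put $e_\nu=1$ if $\nu$ extends $\sigma$ or $\bar\sigma$, and $e_\nu=0$
otherwise. Moreover, we put $\gamma=\log(\pi e/\eps)=1.8649\ldots$

\begin{proposition}\label{prop:arch}
Uniformly in $\nu$, we have
\begin{align*}
\log\|\Phi\|_\nu&\le T_1\Bigl(\gamma+\frac56\Bigr)
+\frac{T_2}{2}(\gamma+\log N)\\
&\quad+e_\nu\Bigl(1.4\,(T_1+T_2)-0.71\cdot\frac{35}{128}\,ym^3\Bigr)+o(m^3).
\end{align*}
\end{proposition}

\begin{proof}
We choose linear coordinates $(s,t)$ on $\C^2$ with $H=|s|^2+|t|^2$. If
$e_\nu=1$, then $\lambda$ or $\bar\lambda$ is a period of $B_\nu$. Since $Q$
is real, both vectors have squared length $1/y$. So we may arrange that this
period is $(y^{-1/2},0)$. The form $ds\wedge dt$ has norm one in $\omega_B$,
and the standard differential on $\C/\Lambda$ has norm one in $\omega_E$.

We choose an orthonormal basis of $\calH\otimes_\nu\C$ which is adapted to
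the filtration. Then $\|\Phi\|_\nu=\prod_k|\Delta_k|$, where $\Delta_k$ is
the determinant formed from the leading terms of the $r_k$ basis elements of
order $k$. For $k\le k_0$ its entries are the coefficients of the monomials
$s^at^b$. For $k>k_0$ they are the coefficients of the chosen monomials
$z_1^iz_2^j$.

The Riemann form of $L^l$ is $mH$. By the mean value inequality on balls of
radius $m^{-1/2}$, each basis element has supremum norm $O(m)$. Hence, after
division by a factor $O(m)$, it satisfies the hypothesis of Lemma
\ref{lem:taylor}. When $e_\nu=1$, part (ii) of that lemma applies because of
\eqref{eq:theta}. Putting
\[
\psi(a)=e_\nu\bigl(1.4\,a-0.71\,ya^2/m\bigr),
\]
we see that the leading coefficients of the basis elements are bounded by
\begin{equation}\label{eq:coeff}
|c_{a,b}|\le O(m)\,w(a)w(b)\,e^{\psi(a)}.
\end{equation}

For $k\le k_0$ this gives
\[
\log|\Delta_k|\le\sum_{a+b=k}\bigl(\log w(a)+\log w(b)+\psi(a)\bigr)
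+O(m\log m).
\]
We sum over $k\le k_0$. We have $\sum_{a+b\le k_0}a=T_1$, and
\[
\sum_{a+b\le k_0}\log\bigl(w(a)w(b)\bigr)
=m^3\int_0^\eps x(\eps-x)\log\frac{\pi e}{x}\,dx+o(m^3)
=T_1\Bigl(\gamma+\frac56\Bigr)+o(m^3).
\]

Now let $k>k_0$ and $a+b=k$. According to Lemma \ref{lem:disc}, we have
\[
|s^at^b|\le N^{k/2}(a/k)^{a/2}(b/k)^{b/2}
\]
for $|z_1|,|z_2|\le1$. By \eqref{eq:coeff} and Cauchy's inequality, the
coefficients of $c_{a,b}s^at^b$ as a polynomial in $z_1,z_2$ are therefore
at most
\[
O(m)\,(\pi emN/k)^{k/2}e^{\psi(a)}.
\]
We write each of the $r_k$ leading terms as $\sum_ac_{a,k-a}s^at^{k-a}$ and
expand $\Delta_k$ by multilinearity. There are $(k+1)^{r_k}$ summands. Those
in which some exponent $a$ occurs twice vanish, because they have two
proportional columns. In each of the others the exponents are $r_k$ distinct
integers between $0$ and $k$. Consequently,
\[
\log|\Delta_k|\le\frac{kr_k}{2}\log\frac{\pi emN}{k}
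+e_\nu\Bigl(1.4\,kr_k-0.71\,\frac ym\sum_{a=0}^{r_k-1}a^2\Bigr)
+O(m\log m).
\]
Here $\log(\pi em/k)\le\gamma+o(1)$. There are $O(m)$ values of $k$ with
$r_k\ne0$. We add up the estimates and use the second inequality of
Proposition \ref{prop:count} to finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The average of $e_\nu$ is $1/D$. Inserting \eqref{eq:degH} and Proposition
\ref{prop:arch} into \eqref{eq:product}, we get
\begin{align*}
0.71\cdot\frac{35}{128}\cdot\frac yD\,m^3
&\le T_1\Bigl(h(B)+\gamma+\frac56+\frac{1.4}{D}\Bigr)\\
&\quad+T_2\Bigl(h(E)+\frac{\log N+\gamma}{2}+\frac{1.4}{D}\Bigr)+o(m^3).
\end{align*}
The factor of $T_2$ is positive, by \eqref{eq:lower} and since $N\ge13$. So
we may use \eqref{eq:T}. We first let $l$ tend to infinity, and then we let
$y$ tend to $\sqrt N/2$. The result is
\begin{equation}\label{eq:final}
\sqrt N\le D\bigl(c_1h(B)+c_2(2h(E)+\log N)+12.55\bigr)+8.3,
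\end{equation}
where
\[
c_1=\frac{128}{35\cdot0.71}\cdot\frac{\eps^3}{3}=3.9748\ldots,
\qquad
c_2=\frac{128}{35\cdot0.71}\cdot\frac1{\sqrt{28}}=0.9734\ldots
\]
By \eqref{eq:isog} we have $h(B)\ge2h(E)-\frac12\log N$. Together with
$h(E)\ge-1.33$ this shows that
\[
(4-c_1)h(B)+(1-c_2)(2h(E)+\log N)\ge-0.14 .
\]
We add $D$ times this inequality to \eqref{eq:final}. Since $D\ge1$ and
$12.55+0.14+8.3<21$, the theorem follows.
\end{proof}

\section{Isogenies and Cartan subgroups}\label{sect:6}

\subsection{Curves over number fields}
Let $E$, $n$, $M$ and $N=nM^2$ be as in Theorem \ref{thm:level}. We denote
the given cyclic subgroup by $C$ and the given endomorphism of $E[M]$ by
$\alpha$. The group
\begin{equation}\label{eq:G}
G=(0\times C)+\{(x,\alpha x);\;x\in E[M]\}
\end{equation}
is Galois stable and has order $N$. We use the notation of Section
\ref{sect:5} for this group.

\begin{lemma}\label{lem:period}
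After multiplying $\alpha$ by a suitable element of $(\Z/M\Z)^\times$,
condition {\rm(i)} of Theorem \ref{thm:main} holds.
\end{lemma}

\begin{proof}
Write $E_\sigma=\C/\Lambda$ and $C=\Lambda'/\Lambda$. The lattice
$\Lambda''=M^{-1}\Lambda'$ has covolume $1/N$. Its quotient by
$M^{-1}\Lambda$ is cyclic of order $n$. Hence $\Lambda''$ has a basis
$(e_1,e_2)$ with $e_1\in M^{-1}\Lambda$. Since $n$ is prime to $M$, we may
identify $E[M]=M^{-1}\Lambda/\Lambda$ with
$\Lambda''/\Lambda'=\Lambda''/M\Lambda''$.

As $\alpha$ is not a scalar modulo any prime dividing $M$, there is an
$x\in E[M]$ such that $(x,\alpha x)$ is a basis of $E[M]$. We rescale
$\alpha$ so that this basis has determinant $1$ with respect to $(e_1,e_2)$.
The map $\SL_2(\Z)\to\SL_2(\Z/n\Z)\times\SL_2(\Z/M\Z)$ is surjective. So
$\Lambda''$ has a basis $(\lambda_1,\lambda_2)$ which is congruent to
$(e_1,e_2)$ modulo $n\Lambda''$ and to $(x,\alpha x)$ modulo $M\Lambda''$.
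Then $\lambda_1$ lies in $M^{-1}\Lambda$ and represents $x$, while
$\lambda_2$ represents a point of $\alpha x+C$. Thus
$(\lambda_1,\lambda_2)$ is a period of $B_\sigma$, and
$|\Im(\bar\lambda_1\lambda_2)|$ is the covolume of $\Lambda''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
For $N<13$ the assertion follows from $h(E)\ge-1.33$. So let $N\ge13$, and
choose $\alpha$ as in Lemma \ref{lem:period}. If condition (ii) of Theorem
\ref{thm:main} holds, we apply that theorem together with the inequality
$h(B)\le2h(E)+\frac12\log N$.

Otherwise there is an elliptic curve $F\subset B$ with
$Y_\sigma(B/F)=Y_{\bar\sigma}(B/F)>\frac34\sqrt N$. By \eqref{eq:lower},
\eqref{eq:isog} and \eqref{eq:quot}, we then have
\[
\frac{\sqrt N}{5D}-1.69\le h(B/F)\le h(E)+\frac12\log N .
\]
Hence $\sqrt N\le D\bigl(5h(E)+\frac52\log N+8.45\bigr)$. This is stronger
than the claimed bound, because $h(E)\ge-1.33$.
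\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:isog}]
An isogeny $E\to E'$ of minimal degree $N$ generates the group of all
homomorphisms from $E$ to $E'$ over $\bar\Q$. It is therefore unique up to
sign, and its kernel is cyclic and Galois stable. By Theorem
\ref{thm:level}, the number $x=\sqrt N$ satisfies
$x\le D(10h(E)+6\log x+21)$. Using
\[
\log x\le\frac{x}{66D}+\log(66D)-1,
\]
we find that $x\le11D\,(h(E)+0.6\log D+4.1)$. It remains to note that
$D\le d$.
\end{proof}

\subsection{Curves over $\Q$}
Let $E$ and $p$ be as in Theorem \ref{thm:serre}, and put $j=j(E)$. The image
of $\rho_{E,p}$ is not contained in a Borel subgroup \cite{Ma} or in the
normalizer of a split Cartan subgroup \cite{BPR}, and it is not of
exceptional type \cite[Section 8.4]{Se2}. So it lies in the normalizer of a
non-split Cartan subgroup $T$. Recall that this normalizer has order prime to
$p$, that its elements outside $T$ have trace zero, and that the non-scalar
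elements of $T$ have no eigenvalues in $\F_p$. We first dispose of the
denominator of $j$ by a well known argument.

\begin{lemma}\label{lem:den}
If $j$ is not an integer, then its denominator is at least $3^p$.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime dividing the denominator. Over $\Q_\ell$, the curve
$E$ is the twist of a Tate curve by a character of order at most two. If $p$
did not divide the valuation of $j$ at $\ell$, the image of $\rho_{E,p}$
would contain an element of order $p$. Hence $\ell^p$ divides the
denominator. If $\ell$ were equal to $2$, a Frobenius element at $\ell$
would have the eigenvalues $1,2$ or $-1,-2$. Such an element does not lie in
$T$, and its trace is not zero. So $\ell\ge3$.
\end{proof}

Complex conjugation has the eigenvalues $1$ and $-1$, so it does not lie in
$T$. Therefore the fixed field $K$ of $\rho_{E,p}^{-1}(T)$ is imaginary
quadratic, and $D=1$. Let $\alpha\in T$ be non-scalar and normalized as in
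Lemma \ref{lem:period}. We define $G$ and $B$ over $K$ by \eqref{eq:G}, with
$n=1$ and $M=p$. Thus $N=p^2$.

\begin{lemma}\label{lem:ns}
For every elliptic curve $F\subset B$ we have $B/F\cong E$. If $j\in\Z$,
then $h(B)=2h(E)$.
\end{lemma}

\begin{proof}
Since $\alpha$ has no eigenvalue in $\F_p$, its graph $G$ meets each of the
curves $F_0$ trivially. So the kernel of \eqref{eq:quot} is $E[p]$, which
proves the first assertion.

Now assume that $j\in\Z$, and consider a completion of $K$ above $p$. Over
an extension of it of absolute ramification index at most $12<p-1$, the curve
$E$ has a smooth proper model $\calE$. Let $\calG$ be the closure of $G$ in
$\calE\times\calE$. The first projection $\calG\to\calE[p]$ is an
isomorphism on the generic fiber. By Raynaud's theorem on the uniqueness of
finite flat models \cite[Th\'eor\`eme 3.3.3]{Ra}, it is an isomorphism.
Hence $\Omega_\calG\cong\omega_E/p\,\omega_E$, and this persists under
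further base change. Consequently the last term in \eqref{eq:faltings} is
equal to $\log p$, and it cancels the term $\frac12\log N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:serre}]
By Lemma \ref{lem:den} we may assume that $j\in\Z$. Suppose that
$\log|j|\le p$. Put $Y=Y_\sigma(E)$ and $Y_0=(p+0.1)/2\pi$, so that $Y_0>6$.
If $Y\ge6$, the $q$-expansion of $j$ shows that $|j|\ge0.99\,e^{2\pi Y}$.
Hence $Y\le Y_0$ in any case.

In particular $Y\le\frac34p$. By Lemmas \ref{lem:period} and \ref{lem:ns},
Theorem \ref{thm:main} applies, and it gives
\[
p\le10\,h(E)+2\log p+21 .
\]
On the other hand, the function $\frac\pi6Y-\frac12\log Y$ attains its
maximum on $[\sqrt3/2,Y_0]$ at $Y_0$. Since $j$ is an integer, Lemma
\ref{lem:ell} yields
\[
h(E)\le\frac\pi6Y_0-\frac12\log Y_0-\log2\pi+0.0088
\le\frac{p}{12}-\frac12\log p-0.9 .
\]
Combining the two inequalities, we obtain $p/6+3\log p\le12$. This is false
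for $p>37$. Therefore $\log|j|>p$.
\end{proof}

\end{document}
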